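\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\st}{st}
\def\UU{{\mathcal U}}
\def\WW{{\mathcal W}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp bounds for Nagata-Assouad dimension]
{Sharp bounds for Nagata-Assouad dimension via extensions to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
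Brodskiy, Dydak, Higes and Mitra proved that a space of finite Nagata-Assouad dimension has dimension at most $n$ if $S^n$ is its Lipschitz extensor. Fukano showed that finiteness cannot be omitted for $n\ge1$. We find the optimal quantitative form of the theorem, up to a factor in the exponent. If the dimension is at most $N$ with constant $c$ and the extension constant is $C$, then the dimension is at most $n$ with constant $c\cdot(2C)^{O_n(\log\log N)}$, and the order $\log\log N$ is best possible. On the large scale we determine exactly how far finiteness can be relaxed in terms of dimension growth. Growth $\exp(r^{o(1)})$ forces asymptotic dimension at most $n$, while for every $\epsilon>0$ there is a counterexample of dimension growth at most $\exp(r^\epsilon)$ inside Hilbert space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Covering dimension can be described either by covers or by extensions of maps to spheres. Both descriptions have counterparts in the Lipschitz category. The first leads to Nagata-Assouad dimension, whose role in extension problems was established by Lang and Schlichenmaier \cite{LS}. The second leads to spheres as Lipschitz extensors. This paper measures the discrepancy between the two.

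We need to keep track of constants. A family of subsets of a metric space $X$ is {\it $r$-disjoint} if points of different members are at distance at least $r$. An {\it $(N,r,D)$-cover} of $X$ is a cover by sets of diameter at most $D$ which is a union of $N+1$ families, each of them $r$-disjoint. Let $c_N(X)$ be the infimum of all $c\ge1$ such that $X$ has an $(N,r,cr)$-cover for every $r>0$. Thus $\dim_{NA}(X)\le N$ means $c_N(X)<\infty$.

The unit sphere $S^n\subset\RR^{n+1}$ carries the Euclidean metric. For $C\ge1$ we call it a {\it $C$-extensor} of $X$ if each $\lambda$-Lipschitz map from a subset of $X$ to $S^n$ has a $C\lambda$-Lipschitz extension over $X$. It is a {\it Lipschitz extensor} if this holds for some $C$, and a {\it large scale Lipschitz extensor} if it holds for some $C$ and all sufficiently small $\lambda$.

Our starting point is Theorem 4.1 of Brodskiy, Dydak, Higes and Mitra \cite{BDHM}:

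\begin{Thm}\label{Old}
If $\dim_{NA}(X)<\infty$, then $S^n$ is a Lipschitz extensor of $X$ if and only if $\dim_{NA}(X)\le n$.
\end{Thm}

Finiteness is used only to pass from extensions to dimension, and it is superfluous for $n=0$. The same paper gives a large scale analog, and its Problem 4.3 asks whether the hypothesis can always be dropped. Recently Fukano \cite{F} answered this in the negative for all $n\ge1$, using expanders of large girth. A space containing expanders has exponential dimension growth \cite{DS} and does not embed coarsely in Hilbert space, so a wide gap separates that example from Theorem~\ref{Old}.

Suppose $n\ge1$, $c_N(X)\le c$, and $S^n$ is a $C$-extensor of $X$. The proof in \cite{BDHM} removes one dimension at a time, so the bound it gives for $c_n(X)$ contains $C$ to a power at least $N-n$. In Section~\ref{SecMain} we prove that the supremum over all such $X$ satisfies
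\[
2^{-7}(2^{-11}C)^{\lfloor\log_4\log_{n+1}N\rfloor}
\le\frac{\sup_X c_n(X)}{c}\le
2(B_nC)^{n(n+1)\lceil\log_2\log_{n+1}(N+1)\rceil}
\]
for all $N\ge(n+1)^4$, $C\ge2^{13}$ and $c\ge8$, where $B_n$ depends only on $n$. For fixed $n$ and large $N$ the optimal constant is therefore
\[
c\cdot C^{\Theta(\log\log N)}=c\cdot(\log N)^{\Theta(\log C)}.
\]

The upper bound holds at each scale separately, so $N$ may grow with the scale. In Section~\ref{SecGrowth} we deduce that a bound $g(r)$ on dimension growth, together with the large scale extension property for $S^n$, forces $\asdim(X)\le n$ if and only if
\[
\liminf_{r\to\infty}\frac{\log\log g(r)}{\log r}=0.
\]
Our counterexamples are subsets of Hilbert space. We also show that volume growth at most $\exp(r^\theta)$, $\theta<1$, suffices for the positive conclusion.

The upper bound comes from a recursion in Section~\ref{SecShrink} which squares the number of sets in a cover at a fixed cost. The lower bound is topological. In Section~\ref{SecTower} we build towers of polyhedra which solve extension problems while preserving a cohomology class, a scheme that goes back to Dranishnikov \cite{D} and Dydak and Walsh \cite{DW}. Here the class survives because of a nilpotence estimate, proved in Section~\ref{SecNil} with Steenrod squares. For other uses of Steenrod operations to restrict the supports of classes see \cite{GS} and \cite{BO}.

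\section{Lipschitz extensors and shrinkings of covers}\label{SecShrink}

In this section we estimate the loss of Lebesgue number incurred in reducing the multiplicity of a finite cover to $n+1$.

Balls are open and covers are indexed families. A cover is {\it $r$-Lebesgue} if each ball $B(x,r)$ lies in one of its members. Its {\it multiplicity} is the largest number of members with a common point. A {\it shrinking} of $\{U_s\}$ is a cover $\{V_s\}$ with $V_s\subset U_s$. Two operations will be used repeatedly.

{\it Merging.} Any refinement gives a shrinking: assign each of its members to one $U_s$ containing it and take unions. This does not raise the multiplicity and preserves being $r$-Lebesgue.

{\it Splitting.} Let $\WW=\bigcup_i\WW_i$ be a cover with each $\WW_i$ $\rho$-disjoint, and let $\{V_i\}$ be a $\rho$-Lebesgue shrinking of $\{\bigcup\WW_i\}$. Then the sets $V_i\cap W$, $W\in\WW_i$, form a $\rho$-Lebesgue refinement of $\WW$ with the same multiplicity as $\{V_i\}$.

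The first lemma is the standard barycentric subdivision argument (compare \cite[Proposition 2.5]{LS}).

\begin{Lem}\label{Color}
An $r$-Lebesgue cover $\{U_s\}$ of multiplicity at most $m$ has an $\frac r{4m}$-Lebesgue refinement which is a union of $m$ families, each of them $\frac r{4m}$-disjoint.
\end{Lem}
\pf Put $f_s(x)=\min(r,\dist(x,X\setminus U_s))$. For a set $T$ of indices, $1\le|T|\le m$, let
\[
g_T=\min_{s\in T}f_s-\sup_{s\notin T}f_s,\qquad W_T=\{x\mid g_T(x)>r/(2m)\},
\]
an empty supremum being $0$. The function $g_T$ is $2$-Lipschitz, and $W_T\subset U_s$ for $s\in T$. At a point $x$ at most $m$ of the numbers $f_s(x)$ are positive, and the largest is $r$. Hence $g_T(x)\ge r/m$ for some $T$, and then $B(x,\frac r{4m})\subset W_T$.

If $T\ne T'$ have the same size, pick $s\in T\setminus T'$ and $s'\in T'\setminus T$. The $2$-Lipschitz function $f_s-f_{s'}$ exceeds $\frac r{2m}$ on $W_T$ and is below $-\frac r{2m}$ on $W_{T'}$. So we may group the sets $W_T$ according to $|T|$.
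\epf

For the rest of the section $n\ge1$ and $S^n$ is a $C$-extensor of $X$. Notice that this property passes to subspaces. The next lemma is a form of \cite[Proposition 3.1]{BDHM}.

\begin{Lem}\label{Basic}
There is $A_n\ge1$, depending only on $n$, such that every $r$-Lebesgue cover $\{U_0,\dots,U_{n+1}\}$ of $X$ has an $\frac r{A_nC}$-Lebesgue shrinking with empty intersection.
\end{Lem}
\pf Give $\Sigma=\{y\in\RR^{n+2}\mid\min y_i=0,\ \max y_i=1\}$ the sup metric. Subtracting the mean of the coordinates maps $\Sigma$ onto the unit sphere of the norm $\max y_i-\min y_i$ on the hyperplane $\sum y_i=0$. The inverse subtracts the minimum. Thus $\Sigma$ is bi-Lipschitz equivalent to $S^n$, with some distortion $A_n$.

The map $f$ with coordinates $f_i(x)=\min(1,\dist(x,X\setminus U_i)/r)$ is $1/r$-Lipschitz, and $\max_i f_i=1$. Extend its restriction to $f^{-1}(\Sigma)$ to an $A_nC/r$-Lipschitz map $g:X\to\Sigma$, and put $V_i=\{g_i>0\}$. Points outside $f^{-1}(\Sigma)$ lie in all $U_i$, so $V_i\subset U_i$. Since $\min_i g_i=0$, the intersection of all $V_i$ is empty. Each $x$ has $g_i(x)=1$ for some $i$, and then $B(x,\frac r{A_nC})\subset V_i$.
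\epf

\begin{Lem}\label{OneStep}
If $m\ge n+2$, then every $r$-Lebesgue cover of $X$ of multiplicity at most $m$ has an $\frac r{8mA_nC}$-Lebesgue shrinking of multiplicity at most $m-1$.
\end{Lem}
\pf Put $\rho=\frac r{4m}$ and let $W_0,\dots,W_{m-1}$ be the unions of the families given by \ref{Color}. Let $Y$ consist of all $x$ such that $B(x,\rho/2)\subset W_j$ for some $j>n$. The cover $\{W_0,\dots,W_n,Y\}$ is $\rho/2$-Lebesgue. Shrink it by \ref{Basic} to $\{V_0,\dots,V_n,V\}$ and put $V_j=V\cap W_j$ for $j>n$. The $m$ sets $V_j$ have empty intersection and form a $\frac\rho{2A_nC}$-Lebesgue shrinking of $\{W_j\}$. Now split and merge.
\epf

\begin{Prop}\label{Square}
Let $K=2\,(8(n+1)^2A_nC)^{n(n+1)}$ and $k\ge0$. Every $r$-Lebesgue cover of $X$ by at most $(n+1)^{2^k}$ sets has an $r/K^k$-Lebesgue shrinking of multiplicity at most $n+1$.
\end{Prop}
\pf We use induction on $k$, simultaneously for all subspaces of $X$. The case $k=0$ is trivial. Let $q=(n+1)^{2^k}$, and let $\{U_{ij}\}_{1\le i,j\le q}$ be an $r$-Lebesgue cover, some of whose members may be empty. Put
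\[
Y_i=\{x\mid B(x,r/2)\subset U_{ij}\text{ for some }j\}.
\]
Then $\{Y_i\}_i$ is an $r/2$-Lebesgue cover of $X$, and $\{U_{ij}\cap Y_i\}_j$ is an $r/2$-Lebesgue cover of the space $Y_i$. Apply the inductive assumption to each of these $q+1$ covers separately. With $\rho=r/(2K^k)$, we get $\rho$-Lebesgue shrinkings $\{V_i\}_i$ in $X$ and $\{V_{ij}\}_j$ in $Y_i$, all of multiplicity at most $n+1$.

The family $\{V_i\cap V_{ij}\}$ has multiplicity at most $(n+1)^2$. Any ball $B(x,\rho)$ of $X$ lies in some $V_i\subset Y_i$. It is then a ball of $Y_i$, so it also lies in some $V_{ij}$. Thus the family is a $\rho$-Lebesgue shrinking of $\{U_{ij}\}$. Applying \ref{OneStep} $n(n+1)$ times brings the multiplicity down to $n+1$ and divides $\rho$ by at most $K/2$.
\epf

\section{Cohomology classes supported on coordinate hyperplanes}\label{SecNil}

To make a complex-valued function nowhere zero one may delete its zeros from the domain. We show that doing this for any finite number of functions at once has a limited effect on cup products.

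All cohomology has coefficients in $\mathbb Z/2$ and is singular unless stated otherwise. For $T$ closed in $W$ write $H^*_T(W)=H^*(W,W\setminus T)$. Recall that the Steenrod squares are natural for pairs, satisfy the Cartan formula, and obey $Sq^k\beta=\beta^2$ and $Sq^i\beta=0$ for $i>k=\deg\beta$.

\begin{Lem}\label{Suspension}
Let $W$ be an open subset of a Euclidean space, $T$ a closed subset of $W$, and $L$ a linear subspace of dimension $b\ge1$. Suppose each point of $T$ has a neighborhood in which no two distinct points of $T$ differ by a vector of $L$. Then $Sq^i$ vanishes on $H^k_T(W)$ for $i>k-b$.
\end{Lem}
\pf Choose a continuous $\delta:W\to(0,\infty)$ such that the closed ball of radius $2\delta(y)$ about $y$ lies in $W$ and contains no such pair of points. One third of the supremum of admissible radii not exceeding $1$ will do.

Let $Y$ be the set of $y\in W$ for which $y-v\in T$ for some $v\in L$ with $|v|\le2\delta(y)$. The vector $v=g(y)$ is unique. Passing to convergent subsequences of these vectors shows that $Y$ is closed in $W$ and $g$ is continuous. Extend $g$ to a continuous map $g:W\to L$. Then $T=Y\cap g^{-1}(0)$, and $W'=\{|g|<\delta\}$ is an open neighborhood of $T$.

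Let $B$ be the open unit ball of $L$. Consider
\[
(W',W'\setminus T)\xrightarrow{\ \iota\ }(W',W'\setminus Y)\times(B,B\setminus0)\xrightarrow{\ \kappa\ }(W,W\setminus T),
\]
where $\iota(y)=(y,g(y)/\delta(y))$ and $\kappa(y,v)=y-g(y)+\delta(y)v$. The first is clearly a map of pairs. For the second, $|g(y)-\delta(y)v|<2\delta(y)$ gives $\kappa(y,v)\in W$. If $\kappa(y,v)\in T$, the same inequality gives $y\in Y$, and uniqueness gives $v=0$.

The composition $\kappa\iota$ is the inclusion, so $\kappa^*$ is injective by excision. Every class of degree $k$ on the middle pair is $\gamma\times\tau$, where $\tau$ generates $H^b(B,B\setminus0)$ and $\deg\gamma=k-b$. For $i>k-b$ we have $Sq^i(\gamma\times\tau)=(Sq^i\gamma)\times\tau=0$.
\epf

The essential feature of the next estimate is its independence of $M$. The sets $T_s$ in its proof form the usual simplicial resolution of a union of subspaces (compare \cite{V}).

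\begin{Prop}\label{Nilpotent}
Let $\Omega\subset\RR^a\times\CC^M$ be open, $M\ge1$, and put
\[
\Omega^*=\{(y,z)\in\Omega\mid z_i\ne0\text{ for all }i\}.
\]
If $d\ge2$ and $\alpha\in H^d(\Omega)$ restricts to zero on $\Omega^*$, then $\alpha^{d^3}=0$.
\end{Prop}
\pf Put $Z=\Omega\setminus\Omega^*$, $W=\Omega\times\RR^M$ and $\Delta=\{p\in\RR^M\mid p_i\ge0,\ \sum p_i=1\}$. Let $\tau$ generate $H^M(\RR^M,\RR^M\setminus\Delta)$. The map $\beta\mapsto\beta\times\tau$ is an isomorphism $H^k(\Omega)\to H^{k+M}_{\Omega\times\Delta}(W)$ which commutes with Steenrod squares. For integers $s\ge0$ define closed subsets of $W$ by
\[
T_s=\{(y,z,p)\in\Omega\times\Delta\mid p_iz_i=0\text{ for all }i,\ |\supp p|\le s\}.
\]
They increase with $s$, $T_0=\emptyset$, and $T_s=T_M$ for $s\ge M$. Say that $\beta\in H^k(\Omega)$ has {\it level at most $s$} if $\beta\times\tau$ is in the image of $H^{k+M}_{T_s}(W)$. A class of level $0$ is zero. For $t<s$ we have the exact sequence of a triple
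\begin{equation}\label{Triple}
H^*_{T_t}(W)\to H^*_{T_s}(W)\to H^*_{T_s\setminus T_t}(W\setminus T_t).
\end{equation}

{\it Step 1: $\alpha$ has level at most $M$.} Since $\alpha$ comes from $H^d_Z(\Omega)$, the class $\alpha\times\tau$ comes from $H^{d+M}_{Z\times\Delta}(W)$. The projections of $T_M$ and of $Z\times\Delta$ to $Z$ are proper surjections whose fibers are simplices. By the Vietoris-Begle theorem both induce isomorphisms in \v Cech cohomology with compact supports. Hence so does the inclusion $T_M\subset Z\times\Delta$. Alexander duality $H_k(W,W\setminus T)\cong\check H_c^{\dim W-k}(T)$ is natural in the closed set $T$ (see \cite[Chapter 6]{Sp} for both theorems). Therefore $H^*_{T_M}(W)\to H^*_{Z\times\Delta}(W)$ is an isomorphism.

{\it Step 2: $\alpha$ has level at most $d-1$.} Near a point with $\supp p=I$, $|I|=s$, the set $T_s$ coincides with the affine subspace
\[
z_i=0\ (i\in I),\qquad p_i=0\ (i\notin I),\qquad\textstyle\sum p_i=1.
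\]
Thus $T_s\setminus T_{s-1}$ is a closed submanifold of $W\setminus T_{s-1}$ of codimension $M+s+1$. For $t=s-1$ and $s\ge d$, the Thom isomorphism shows that the last group in \eqref{Triple} vanishes in degree $d+M$. So the level can be lowered until it is at most $d-1$.

{\it Step 3: if $\beta\in H^k(\Omega)$ has level at most $s$, $s\ge1$, then $\beta^2$ has level less than $2s/3$.} Let $t$ be the largest integer less than $2s/3$. Take a point of $T_s\setminus T_t$ and let $J$ be the support of its $p$-coordinate, so $|J|\ge2s/3$. Any two points of $T_s$ sufficiently close to it have supports containing $J$. The union $I$ of those supports satisfies $|I|\le2s-|J|$, and the difference of the two points lies in the linear subspace
\[
z_i=0\ (i\in J),\qquad p_i=0\ (i\notin I),\qquad\textstyle\sum p_i=0.
\]
The codimension of this subspace is
\[
2|J|+M-|I|+1\ge M+1+3|J|-2s\ge M+1.
\]
Only finitely many such subspaces occur, so a generic linear subspace $L$ of dimension $M+1$ meets each of them only at $0$. By \ref{Suspension}, $Sq^k$ vanishes on $H^{k+M}_{T_s\setminus T_t}(W\setminus T_t)$.

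Lift $\beta\times\tau$ to $\tilde\beta\in H^{k+M}_{T_s}(W)$. By \eqref{Triple}, $Sq^k\tilde\beta$ comes from $H^*_{T_t}(W)$. Its image in $H^*_{\Omega\times\Delta}(W)$ is $\beta^2\times\tau$, which proves Step 3.

Finally let $j=\lfloor3\log_2d\rfloor$. Since $d\ge2$, we have $j\ge2\log_2d$, so $(3/2)^j>d$. By Steps 2 and 3 the level of $\alpha^{2^j}$ is at most $(2/3)^j(d-1)<1$. Hence $\alpha^{2^j}=0$, and $2^j\le d^3$.
\epf

\begin{Cor}\label{Resolution}
Suppose $P$ is a finite complex, $w\in H^1(P)$, $d\ge2$, and $w^{d^4}\ne0$. Given continuous $G_1,\dots,G_M:P\to\CC$ and $\epsilon>0$, there are a finite complex $Q$ of dimension $d$ and continuous maps $p:Q\to P$, $z_i:Q\to\CC\setminus\{0\}$ such that $(p^*w)^d\ne0$ and $|z_i-G_i\circ p|<\epsilon$ for all $i$.
\end{Cor}
\pf Embed $P$ in some $\RR^a$ and let $\rho:O\to P$ be a retraction of an open neighborhood. Put
\[
\Omega=\{(y,z)\in O\times\CC^M\mid |z_i-G_i(\rho(y))|<\epsilon\text{ for all }i\},
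\]
and $p(y,z)=\rho(y)$. The map $p:\Omega\to P$ has a section, so $(p^*w)^{d^4}\ne0$. By \ref{Nilpotent} the class $(p^*w)^d$ is nonzero on $\Omega^*$. Triangulate this open set, and let $Q$ be the support of a simplicial $d$-cycle on which the class does not vanish. The maps $z_i$ are the coordinate functions.
\epf

\section{Finite metric spaces from towers of polyhedra}\label{SecTower}

All our examples come from the following construction.

\begin{Prop}\label{Example}
Let $n,\ell\ge1$ and $J\ge3$ be integers, and put $h_j=(n+1)^{4^{\lceil j/\ell\rceil}}$. There is a finite subset $X$ of a Euclidean space with the following properties:
\begin{itemize}
\item[a.] Distinct points of $X$ are at distance greater than $1$, $\diam X\le2^{J+1}$, and $X$ has an $(h_j,2^{j-1},2^{j+1})$-cover for $1\le j\le J$.
\item[b.] $X$ has no $(n,2,2^{J-2})$-cover.
\item[c.] For every $m\ge1$ the sphere $S^m$ is a $2^{\ell+10}$-extensor of $X$.
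\end{itemize}
\end{Prop}
\pf For a finite complex $P$ let $b_v$ denote the barycentric coordinates and $\st(v)=\{b_v>0\}$ the open stars of vertices. Call two points {\it neighbors} if they lie in a common open star. The map $\phi_P=(\sqrt{b_v})_v$ takes $P$ to a Euclidean unit sphere. We have $|\phi_P(x)-\phi_P(y)|\le\sqrt2$, with equality exactly when $x,y$ are not neighbors. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\sum_v|b_v(x)-b_v(y)|\le2\,|\phi_P(x)-\phi_P(y)|.
\end{equation}
Let $\mathcal A(P)$ be the compact set of maps from $P$ to the closed unit disk of $\CC$ which are affine on simplices.

{\it The tower.} We construct finite complexes $P_J,\dots,P_0$, in this order, and continuous maps $p_j:P_j\to P_{j+1}$. Each $P_j$ will be a barycentric subdivision of some complex. Let $P_J$ triangulate $\RR P^{h_J}$ so finely that two maps into $P_J$ are homotopic whenever their values at each point have a common neighbor. Let $w_J$ generate $H^1(P_J)$. Define
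\[
w_j=p_j^*w_{j+1},\qquad\Phi_J=2^J\phi_{P_J},\qquad\Phi_j=(2^j\phi_{P_j},\ \Phi_{j+1}\circ p_j),
\]
the last map taking values in an orthogonal sum. For $j<J$ we require:
\begin{enumerate}
\item $\dim P_j=h_j$ and $w_j^{h_j}\ne0$.
\item For each $x\in P_j$, the map $p_j$ sends the set of all neighbors of $x$ into a single open star of $P_{j+1}$.
\item $|\Phi_{j+1}(p_j(x))-\Phi_{j+1}(p_j(y))|\le1$ for neighbors $x,y\in P_j$.
\item If $\ell$ divides $j$, then to each $G\in\mathcal A(P_{j+1})$ there corresponds $u\in\mathcal A(P_j)$ such that for every $x\in P_j$ some $z\in\CC\setminus\{0\}$ satisfies
\[
|z-G(p_j(x))|\le\tfrac1{16},\qquad\bigl|u(x)-z/|z|\bigr|\le\tfrac14.
\]
\end{enumerate}
Once the polyhedron $P_j$ and the map $p_j$ are chosen, (2) and (3) hold for every sufficiently fine subdivision. If $\ell$ does not divide $j$, then $h_j=h_{j+1}$, and we take a subdivision of $P_{j+1}$ with $p_j$ the identity.

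If $\ell$ divides $j$, then $h_{j+1}=h_j^4$. Choose a finite $\frac1{32}$-net $G_1,\dots,G_M$ of $\mathcal A(P_{j+1})$ in the sup metric. Obtain $P_j$, $p_j$ and the functions $z_i$ from \ref{Resolution}, with $d=h_j$ and $\epsilon=\frac1{32}$. Subdivide until (2) and (3) hold and each $z_i/|z_i|$ oscillates by at most $\frac14$ on every simplex. If $G$ is within $\frac1{32}$ of $G_i$, let $u$ be the affine interpolation of the values of $z_i/|z_i|$ at the vertices. Then (4) holds with $z=z_i(x)$.

{\it The space.} Let $X$ be the vertex set of $P_0$, with $d(x,y)=|\Phi_0(x)-\Phi_0(y)|$. If $\pi_j:P_0\to P_j$ denotes the composition of the bonding maps, then
\begin{equation}\label{Metric}
d(x,y)^2=\sum_{j=0}^J4^j\,|\phi_{P_j}(\pi_j(x))-\phi_{P_j}(\pi_j(y))|^2.
\end{equation}

{\it Proof of }a. The term $j=0$ shows that distinct points are at distance at least $\sqrt2$. Since $1+2\sum_{i=0}^j4^i<4^{j+1}$, we have $\diam X\le2^{J+1}$. Together with (3), the same inequality shows that the members of
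\[
\UU_j=\{X\cap\pi_j^{-1}(\st(v))\mid v\text{ a vertex of }P_j\}
\]
have diameter at most $2^{j+1}$. If $j\ge1$ and $d(x,y)<2^{j-1}$, then $\pi_{j-1}(x)$ and $\pi_{j-1}(y)$ are neighbors by \eqref{Metric}. Hence $\UU_j$ is $2^{j-1}$-Lebesgue by (2).

As $P_j$ is a barycentric subdivision, $\UU_j$ is a union of $h_j+1$ families of pairwise disjoint sets. Replacing each member $U$ by $\{x\mid B(x,2^{j-1})\subset U\}$ gives the required cover.

{\it Proof of }b. By continuity, the inequality in (3) holds for any two points of a closed simplex. So any two vertices of a simplex of $P_0$ are at distance at most $\sqrt3<2$.

Suppose there is an $(n,2,2^{J-2})$-cover. For each nonempty member $V$ pick $x_V\in V$ and a vertex $v(V)$ of $P_J$ with $\pi_J(B(x_V,2^{J-1}))\subset\st(v(V))$. For $x\in X$ pick a member $V(x)$ containing $x$, and put $g(x)=v(V(x))$.

If $x,x'$ are vertices of one simplex of $P_0$, possibly equal, then
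\[
d(x',x_{V(x)})<2+2^{J-2}\le2^{J-1}.
\]
Hence $g(x)$ is a vertex of the smallest simplex containing $\pi_J(x')$. It follows that $g$ extends to a simplicial map $P_0\to P_J$. If $y$ is interior to a simplex with vertex $x'$, then $g(y)$ is a neighbor of $\pi_J(x')$. So is $\pi_J(y)$, by (2). Thus $g$ is homotopic to $\pi_J$.

The vertex set of a simplex of $P_0$ meets at most one member of each $2$-disjoint family. Therefore $g$ maps into the $n$-skeleton of $P_J$, and $w_0^{n+1}=g^*w_J^{n+1}=0$. This contradicts (1), as $h_0=n+1$.

{\it Proof of }c. Let $f:A\to S^m$ be $\lambda$-Lipschitz, $\emptyset\ne A\subset X$. Every map $X\to S^m$ is $2$-Lipschitz, so we may assume $\lambda\le\frac1{64}$. By Kirszbraun's theorem and the nearest point retraction, $f$ extends to a $\lambda$-Lipschitz map $F$ from $X$ to the closed unit ball of $\RR^{m+1}=\CC\times\RR^{m-1}$. The radial projection to $S^m$ is $1/\rho$-Lipschitz on $\{|v|\ge\rho\}$. If $2^{J+1}\lambda\le\frac12$, then $|F|\ge\frac12$, and $F/|F|$ is a $2\lambda$-Lipschitz extension.

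Otherwise let $j\ge0$ be the largest multiple of $\ell$ with $2^{j+2}\lambda\le\frac1{16}$. Then $j<J$ and $2^{-j}<2^{\ell+6}\lambda$. Let $F_1$ be the $\CC$-coordinate of $F$. Define $G\in\mathcal A(P_{j+1})$ by letting $G(v)$ be a value of $F_1$ on the member of $\UU_{j+1}$ indexed by $v$, or $0$ if that member is empty. Then $|G\circ\pi_{j+1}-F_1|\le\frac1{16}$ on $X$. Take $u$ from (4), regard its values as vectors of $\RR^{m+1}$, and define on $X$
\[
H=F+(1-|F|)\cdot(u\circ\pi_j).
\]
Clearly $H=f$ on $A$. By \eqref{CS} and \eqref{Metric}, $u\circ\pi_j$ is $2^{1-j}$-Lipschitz. Hence $H$ is $(2+2^{\ell+7})\lambda$-Lipschitz.

Fix $x\in X$ and put $t=|F(x)|$. Let $z$ be given by (4) at $\pi_j(x)$, and put $e=z/|z|$. Since $|z-F_1(x)|\le\frac18$, we have $\langle e,F(x)\rangle\ge-\frac18$. Therefore
\[
|F(x)+(1-t)e|^2\ge t^2+(1-t)^2-\tfrac14\ge\tfrac14,
\]
and $|H(x)|\ge\frac12-\frac14=\frac14$. Thus $H/|H|$ extends $f$ with Lipschitz constant at most $4(2+2^{\ell+7})\lambda\le2^{\ell+10}\lambda$.
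\epf

\section{Lipschitz extensions and Nagata-Assouad constants}\label{SecMain}

The following theorem assumes a cover at one scale only. For $n\ge1$ it contains the implication from extensions to dimension in \ref{Old}.

\begin{Thm}\label{Upper}
For each $n\ge1$ there is $B_n$ with the following property. Suppose $S^n$ is a $C$-extensor of a metric space $X$. Let $N>n$ and
\[
\Lambda=(B_nC)^{n(n+1)k},\qquad k=\lceil\log_2\log_{n+1}(N+1)\rceil.
\]
If $X$ has an $(N,r,D)$-cover, then it has an $(n,r/\Lambda,D+r)$-cover. In particular,
\[
c_n(X)\le2\Lambda\cdot c_N(X).
\]
\end{Thm}
\pf Replace the members of the given cover by their open $r/3$-neighborhoods. We get $N+1$ families, each $r/3$-disjoint, of sets of diameter at most $D+r$. Their unions form an $r/3$-Lebesgue cover by $N+1\le(n+1)^{2^k}$ sets. Shrink it by \ref{Square} and split. The result is an $r/(3K^k)$-Lebesgue cover of multiplicity at most $n+1$ by sets of diameter at most $D+r$.

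By \ref{Color}, $X$ has an $(n,\rho,D+r)$-cover with $\rho=r/(12(n+1)K^k)$. Since $k\ge1$, the choice $B_n=192(n+1)^3A_n$ gives $\rho\ge r/\Lambda$. For the last assertion take $D=cr$ with $c\ge1$ and let $r$ vary.
\epf

The doubly logarithmic exponent is needed even if all spheres of positive dimension are extensors with a common constant.

\begin{Thm}\label{Lower}
Suppose $n\ge1$, $N\ge(n+1)^4$, $C\ge2^{13}$, and $c\ge8$. There is a finite subset $X$ of a Euclidean space such that $c_N(X)\le c$, every $S^m$ with $m\ge1$ is a $C$-extensor of $X$, and
\[
c_n(X)\ge2^{-7}c\,(2^{-11}C)^k,\qquad k=\lfloor\log_4\log_{n+1}N\rfloor.
\]
\end{Thm}
\pf Apply \ref{Example} with $\ell=\lfloor\log_2C\rfloor-10$ and $J=k\ell+\lfloor\log_2c\rfloor-3$. Notice $J\ge k\ell\ge3$ and $h_j\le N$ for $j\le k\ell$. Part c gives the extension property.

We check $c_N(X)\le c$ using part a. For $r\le1$ cover $X$ by singletons. For $1<r\le2^{k\ell-1}$ choose $j\le k\ell$ with $2^{j-2}<r\le2^{j-1}$; the $(h_j,2^{j-1},2^{j+1})$-cover is then an $(N,r,8r)$-cover. For larger $r$ use the cover $\{X\}$, since $\diam X\le2^{k\ell-2}c\le cr$.

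Finally, part b gives $c_n(X)\ge2^{J-3}\ge2^{-7}c\,(2^{-11}C)^k$.
\epf

Nagata-Assouad dimension can also be defined through multiplicity and Lebesgue numbers. If $c$ is measured that way, \ref{Color} adds a factor $4(N+1)$ to the upper bound. The exponent of $C$ is unaffected.

Theorems \ref{Upper} and \ref{Lower} determine the order of that exponent, but not its leading coefficient.

\begin{Problem}
Is the optimal exponent of $C$ asymptotic to $\kappa_n\log_2\log N$ for some $\kappa_n$? If so, what is $\kappa_n$? Our bounds give $\frac12\le\kappa_n\le n(n+1)$.
\end{Problem}

\section{Dimension growth and asymptotic dimension}\label{SecGrowth}

We now let the number of families increase with the scale. The definition is that of Dranishnikov and Sapir \cite{DS}, up to the convention on strict inequalities.

\begin{Def}
Let $\dim_r(X)$ be the least $N$ such that $X$ has an $(N,r,D)$-cover for some $D<\infty$, or $\infty$ if there is none. The function $r\mapsto\dim_r(X)$ is the {\it dimension growth} of $X$. Its supremum is $\asdim(X)$.
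\end{Def}

\begin{Prop}\label{Slow}
Suppose $n\ge1$ and $S^n$ is a large scale Lipschitz extensor of $X$. If there are $r_i\to\infty$ and $\epsilon_i\to0$ such that $\dim_{r_i}(X)\le\exp(r_i^{\epsilon_i})$, then $\asdim(X)\le n$.
\end{Prop}
\pf Suppose extensions with constant $C\ge2$ exist for $\lambda<\lambda_0$. Let $X'\subset X$ be a maximal set of points at mutual distances at least $1/\lambda_0$. Every map $X'\to S^n$ is $2\lambda_0$-Lipschitz, so $S^n$ is a $C$-extensor of $X'$.

By \ref{Upper}, $X'$ has $(n,r_i/\Lambda_i,D_i)$-covers with $D_i<\infty$ and $\log\Lambda_i=o(\log r_i)$. Hence $r_i/\Lambda_i\to\infty$, and $\asdim(X)=\asdim(X')\le n$.
\epf

\begin{Prop}\label{Hilbert}
For each $\epsilon>0$ there are a proper subset $X$ of Hilbert space, meaning here that its bounded subsets are finite, and $C\ge1$ such that:
\begin{itemize}
\item[a.] $\dim_r(X)\le\exp(r^\epsilon)$ for all large $r$.
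\item[b.] Every $S^m$, $m\ge1$, is a $C$-extensor of $X$.
\item[c.] $\asdim(X)=\dim_{NA}(X)=\infty$.
\end{itemize}
\end{Prop}
\pf Fix $\ell>2/\epsilon$ and let $X_J$, $J\ge3$, be given by \ref{Example} with $n=1$. Fix a unit vector $e$, and place $X_J$ isometrically in Hilbert space so that it contains $2^{J+4}e$. Put $Y_J=\bigcup_{I\le J}X_I$ and $X=\bigcup_JX_J$. Then
\[
\diam Y_J\le2^{J+5},\qquad\dist(X_J,X_I)\ge2^J\quad(I<J).
\]
In particular, bounded subsets of $X$ are finite.

For large $r$ choose $j$ with $2^{j-2}<r\le2^{j-1}$. Use $Y_j$ as a single member of a cover, and use the $(h_j,2^{j-1},2^{j+1})$-covers on all $X_J$, $J>j$. This gives $\dim_r(X)\le h_j$. Since $\log h_j\le4^{j/\ell+1}\le4(4r)^{2/\ell}$, part a follows.

Let $f:A\to S^m$ be $\lambda$-Lipschitz, $\lambda>0$. Partition $X$ into the union $Y$ of all $X_J$ with $2^{J+6}\lambda\le1$ and the remaining sets $X_J$. Distinct pieces are at distance at least $1/(64\lambda)$, and $\diam Y\le1/(2\lambda)$. Extend $f$ over each piece separately, using a constant on pieces which miss $A$. On $Y$ a Kirszbraun extension has norm at least $\frac12$, and its radial projection is $2\lambda$-Lipschitz. On the other pieces use part c of \ref{Example}. For points in different pieces the Lipschitz ratio is at most $128\lambda$. Thus b holds with $C=2^{\ell+10}$.

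By part b of \ref{Example}, $X$ has no $(1,2,D)$-cover for any finite $D$, so $\asdim(X)>1$. If $\asdim(X)$ were finite, \ref{Slow} would give $\asdim(X)\le1$. Since $\asdim\le\dim_{NA}$, this proves c.
\epf

\begin{Thm}\label{Threshold}
For $n\ge1$ and a function $g:(0,\infty)\to[3,\infty)$ the following conditions are equivalent:
\begin{itemize}
\item[a.] Every metric space $X$ which has $S^n$ as a large scale Lipschitz extensor and satisfies $\dim_r(X)\le g(r)$ for all large $r$ has $\asdim(X)\le n$.
\item[b.] $\displaystyle\liminf_{r\to\infty}\frac{\log\log g(r)}{\log r}=0$.
\end{itemize}
\end{Thm}
\pf b)$\implies$a) is \ref{Slow}. If b) fails, then $g(r)\ge\exp(r^\epsilon)$ for some $\epsilon>0$ and all large $r$. The space of \ref{Hilbert} then violates a).
\epf

The last application makes no assumption on dimension. It uses known decomposition methods: random colorings as in Linial and Saks \cite{LiS}, the exponential shifts of Miller, Peng and Xu \cite{MPX}, and the local lemma as in Bernshteyn and Yu \cite{BY}.

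\begin{Cor}\label{Volume}
Suppose $0<\theta<1$ and, for all large $R$, every $R$-ball of $X$ has at most $\exp(R^\theta)$ points. If $n\ge1$ and $S^n$ is a large scale Lipschitz extensor of $X$, then $\asdim(X)\le n$.
\end{Cor}
\pf For large $R$ put $T=R^\theta+2$ and $r=R/(2T+4)$. Take independent exponential random variables $\xi_y$, $y\in X$, of mean $1$. Define
\[
s_y(x)=\min(\xi_y,T)-d(x,y)/r
\]
and $U_y=\{x\mid s_y(x)>s_{y'}(x)+1\text{ for all }y'\ne y\}$. The family $\{U_y\}$ is $r$-disjoint, as $s_y-s_{y'}$ is $2/r$-Lipschitz. We have $s_x(x)\ge0$, while $s_y(x)\le-2$ if $d(x,y)\ge R/2$. So $\diam U_y\le R$, and whether $x$ is covered depends only on the $\xi_y$ with $y\in B(x,R/2)$.

Without the truncation at $T$, the largest of these finitely many scores would exceed all the others by more than $1$ with probability at least $e^{-1}$. To see this, condition on all variables but $\xi_y$, use $\Pr(\xi_y>t+1)\ge e^{-1}\Pr(\xi_y>t)$, and sum over $y$. The truncation changes one of these scores with probability at most $e^{-2}$. Hence $x$ is covered with probability greater than $1/5$.

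Take $\lceil5T\rceil$ independent copies of the family. The event that all of them miss $x$ has probability at most $e^{-T}$, and it is independent of the collection of such events for points outside $B(x,R)$. Since $e\cdot e^{-T}\exp(R^\theta)<1$, the Lov\'asz local lemma \cite[Chapter 5]{AS} shows that each finite subset of $X$ has a $(\lceil5T\rceil-1,r,R)$-cover.

Such a cover amounts to a coloring in which the ends of every monochromatic chain with steps less than $r$ are at most $R$ apart. By compactness $X$ itself has one. Thus $\dim_r(X)\le5T$, where $r\sim R^{1-\theta}/2$. This bound is polynomial in $r$, and \ref{Slow} applies.
\epf

By Fukano's example \cite{F}, exponential volume growth does not suffice in \ref{Volume}. The construction in \ref{Hilbert} gives no uniform bound on the cardinality of balls, which leaves the following question.

\begin{Problem}
Does Theorem \ref{Threshold} remain true if condition a) is restricted to spaces of bounded geometry?
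\end{Problem}

\end{document}
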